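\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\OO}{\mathbb O}
\newcommand{\SOO}{\mathbb{SO}}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[The number of Kummer structures]{The number of Kummer structures on a K3 surface -- Shioda's question in numerical form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many Kummer structures a K3 surface can have, and how many of them can be self-dual. In particular, every natural number occurs, both as a number of Kummer structures and as the number of Fourier--Mukai partners of a K3 surface. The existence results use the recently announced zero-free half-plane for Dedekind zeta functions.
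\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

All surfaces in this note are smooth, projective and defined over $\mathbf C$. For a surface $X$, we write $FM(X)$ for the set of isomorphism classes of surfaces whose bounded derived category is equivalent to that of $X$. Its members are the Fourier--Mukai (FM) partners of $X$. By Mukai and Orlov ([Mu], [Or]; see also [BM, Theorem 5.1]), two K3 surfaces, or two abelian surfaces, are FM partners exactly when their transcendental lattices are Hodge isometric.

Shioda [Sh1] asked whether an abelian surface $A$ can be recovered from its Kummer surface $X=\Km A$. The failure of this is measured by the set of Kummer structures
$$
\mathcal K(X):=\{B \mid B \text{ an abelian surface},\ \Km B\simeq X\}/\text{isom}.
$$
Hosono, Lian, Oguiso and Yau [HLOY1, Main Theorem] proved that
\begin{equation}\label{eq:HLOY}
\mathcal K(\Km A)=FM(A).
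\end{equation}
Thus $\mathcal K(X)$ is a finite set, on which duality $B\mapsto\hat B$ acts as an involution. It is one point if $\rho(A)=4$ [SM], and its order is a power of $2$ if $\rho(A)=1$ [GH]. The order is unbounded for $\rho(A)=2$ [HLOY1], and so is the number of FM partners of a K3 surface of Picard number two [Og].

The last two results rest on lower bounds for class numbers, and do not tell which values are taken. Exact formulas exist, but they involve class numbers as well. For instance, $|FM(Y)|=(h(p)+1)/2$ if $Y$ is a K3 surface with $\rho(Y)=2$ and $\det NS(Y)=-p$ for a prime $p$ [HLOY2, Theorem 3.3]. This leaves the following:

\medskip
\noindent{\bf Problem.} Which finite sets with involution are of the form $\mathcal K(X)$? Which natural numbers are of the form $|FM(Y)|$ for a K3 surface $Y$?
\medskip

A finite set with involution is determined by its order and its number of fixed points. So we put
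$$
n(X):=|\mathcal K(X)|,\qquad s(X):=|\{B\in\mathcal K(X)\mid B\simeq\hat B\}|.
$$
Our answer is the following.

\begin{theorem}{\bf (Main Theorem)}
\begin{enumerate}
\item Let $X=\Km A$, $n=n(X)$ and $s=s(X)$. Then
\begin{equation}\label{eq:cond}
s\equiv n \pmod 2,\quad\text{and $s$ is either $0$ or a power of $2$ dividing $n$.}
\end{equation}
If $\rho(A)\ne2$, then $n$ is a power of $2$ and $s\in\{0,n\}$.
\item Conversely, let $n\ge1$ and $s\geq 0$ satisfy \eqref{eq:cond}. Then there is an abelian surface $A$ with $\rho(A)=2$ such that $n(\Km A)=n$ and $s(\Km A)=s$. Such surfaces exist for infinitely many values of $\det NS(A)$.
\item For every natural number $N$ there is a K3 surface of Picard number two with exactly $N$ FM partners, whose N\'eron--Severi lattices are pairwise non-isometric.
\end{enumerate}
\end{theorem}

Here $1$ counts as a power of $2$, and a surface counts as its own partner. Assertions 1 and 2 together classify the sets $\mathcal K(X)$ with their involution. In particular, there is a K3 surface with exactly $n$ Kummer structures for every $n$.

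Assertion 1 uses only classical results. Its last sentence is a spinor norm argument of the kind used by Miranda and Morrison [MM]. Assertions 2 and 3 use two further inputs.

\begin{enumerate}
\item[(Z)] {\it For every number field $E$, the Dedekind zeta function $\zeta_E$ has no zero of real part greater than $31/32$.}
\item[(T)] {\it There are at least $8713$ primes $p\equiv1\pmod 4$ for which $\Q(\sqrt p)$ has class number one.}
\end{enumerate}

Statement (Z) is a result of 2026, so far in preprint form. The constant $31/32$ is due to Cureton and Thorner, as reported in [Li, \S17]. Liu [Li, Theorem 17.1] also proves a zero-free half-plane common to all number fields. Statement (T) is a finite computation: more than three quarters of the roughly $10^5$ primes covered by Kuroda's table [Ku] have this property. See also [TW].

The arithmetic step of the construction is a variant of Artin's primitive root problem for quadratic units. Under the generalized Riemann hypothesis such variants were treated by Lenstra [Le]. Our argument is that of Gupta and Murty [GM] (see also [HB]), with (Z) supplying the level of distribution. A uniform zero-free half-plane was applied to Artin's problem for integers in [OA].

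The determinants we obtain are not square free. We do not settle the two class number problems for prime determinant raised in [HLOY2].

In Section 1 we describe $\mathcal K(X)$ and its involution by double cosets. Assertion 1 is proved in Section 2, and assertions 2 and 3 in Section 3. The Appendix contains the sieve argument.

\section{\bf Kummer structures and double cosets}

The counting formula of [HLOY1, \S2] does not separate $B$ from $\hat B$. To do so we keep track of orientations, as Ma [Ma] does in counting decompositions of an abelian surface.

Let $B$ be a complex $2$-torus and let $e_1,\dots,e_4$ be a basis of $H^1(B,\Z)$, positive for the complex orientation. The $e_i\wedge e_j$ $(i<j)$, in a fixed order, orient the lattice $H^2(B,\Z)\simeq U^{\oplus3}$. Here $U$ is the hyperbolic plane. This orientation does not depend on the basis.

\begin{theorem}[Shioda {[Sh2]}]\label{thm:Sh}
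\leavevmode
\begin{enumerate}
\item Two complex $2$-tori are isomorphic if and only if there is an orientation preserving Hodge isometry between their second cohomology lattices.
\item There is an orientation reversing Hodge isometry $H^2(B,\Z)\simeq H^2(\hat B,\Z)$.
\item Every $\omega\in U^{\oplus3}\otimes\mathbf C$ with $(\omega,\omega)=0$ and $(\omega,\bar\omega)>0$ is the period of a marked complex $2$-torus.
\end{enumerate}
\end{theorem}

Let $A$ be an abelian surface, and put
$$
S=NS(A),\qquad T=T(A)=S^\perp,\qquad V=S\otimes\Q,\qquad \Delta=S^*/S\simeq T^*/T.
$$
Let $G$ be the finite group of Hodge isometries of $T$. It acts on $\Delta$. Let $\OO$ be the orthogonal group of $V$ over the finite ad\`eles, and let $\hat S=S\otimes\hat\Z$. For $a\in\OO$ we write $aS$ for the lattice $V\cap a\hat S$. Define
$$
W:=\{(u,\det g)\mid u\in O(\hat S),\ g\in G,\ u=g\text{ on }\Delta\}\subset\OO\times\{\pm1\}.
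$$
This is an open subgroup. We embed $O(V)$ in $\OO\times\{\pm1\}$ by $\gamma\mapsto(\gamma,\det\gamma)$.

\begin{proposition}\label{prop:cosets}
There is a bijection
$$
\mathcal K(\Km A)\simeq O(V)\backslash(\OO\times\{\pm1\})/W
$$
under which $A$ corresponds to $(1,1)$ and duality is $(a,e)\mapsto(a,-e)$. The surface corresponding to $(a,e)$ has N\'eron--Severi lattice $aS$.
\end{proposition}

\begin{proof}
By \eqref{eq:HLOY} and Theorem \ref{thm:Sh}, the left side is the set of isomorphism classes of oriented Hodge lattices, isometric to $U^{\oplus3}$, whose transcendental part is Hodge isometric to $T$. The corresponding tori are projective, since their N\'eron--Severi lattices have the signature of $S$.

Fix an orientation of $T$, and orient $V$ so that $S\oplus T$ has the orientation of $H^2(A,\Z)$. Each oriented Hodge lattice as above is obtained by gluing $T$ to a triple $(S',\varphi',o')$ [Ni, \S1.6]. Here $S'$ is an even lattice with the signature of $S$, the map $\varphi':\Delta\to S'^*/S'$ is an isometry of discriminant forms, and $o'$ is an orientation of $S'$. Two triples give isomorphic oriented Hodge lattices if and only if there are $g\in G$ and an isometry $\gamma:S'\to S''$ with
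\begin{equation}\label{eq:glue}
\gamma\varphi'=\varphi''g,\qquad \gamma(o')=\det(g)\,o''.
\end{equation}

By [Ni, Corollary 1.9.4], $S'$ lies in the genus of $S$. So we may take $S'=a'S$ with $a'\in\OO$. Every isometry of $\Delta$ lifts to $O(\hat S)$ [Ni, Theorem 1.9.5], so we may also assume that $a'$ induces $\varphi'$. Write $o'$ as $e'=\pm1$ times the orientation of $V$. Thus every triple comes from a pair $(a',e')$, and every pair gives a triple.

For two pairs, \eqref{eq:glue} says that $\gamma\in O(V)$, that $u=a''^{-1}\gamma a'$ lies in $O(\hat S)$ and equals $g$ on $\Delta$, and that $e'\det\gamma=e''\det g$. This is the double coset relation. The statement on duality is Theorem \ref{thm:Sh}(2).
\end{proof}

For a K3 surface $Y$, define $S,T,V,G$ in the same way, and let $W_1$ be the projection of $W$ to $\OO$. The Torelli theorem for K3 surfaces involves no orientation, and the same argument gives
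\begin{equation}\label{eq:K3}
FM(Y)\simeq O(V)\backslash\OO/W_1 .
\end{equation}
This is the ad\`elic form of the counting formula of [HLOY2].

\section{\bf Restrictions on the set of Kummer structures}

This section contains the proof of assertion 1. We keep the notation of Section 1. The congruence $s\equiv n\pmod2$ holds for any involution.

First let $\rho(A)\ge3$. Let $\OO'\subset\OO$ consist of the elements with trivial determinant and trivial spinor norm at every prime. The group $\OO/\OO'$ is abelian and killed by $2$. Since $V$ is indefinite, $O(V)\cap\OO'$ is dense in $\OO'$ by strong approximation [OM, 104:4]. As $W$ is open, we get
$$
(\OO'\times\{1\})\,y\subset O(V)\,y\,W\qquad\text{for every } y\in\OO\times\{\pm1\}.
$$
Hence the set in Proposition \ref{prop:cosets} is a quotient group of $(\OO/\OO')\times\{\pm1\}$. If $\rho(A)=1$, then $\OO$ itself is abelian and killed by $2$.

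So for $\rho(A)\ne2$ the finite set $\mathcal K(X)$ is a group killed by $2$, and duality is a translation. Therefore $n$ is a power of $2$ and $s\in\{0,n\}$, which also gives \eqref{eq:cond}.

From now on let $\rho(A)=2$. The rational Hodge structure $T\otimes\Q$ is irreducible. Hence an element $g\in G$ of order $m$ satisfies $\Phi_m(g)=0$, where $\Phi_m$ is the cyclotomic polynomial. As $T$ has rank $4$, this gives $\det g=1$. Thus
$$
W=W_1\times\{1\}.
$$
Let $\SOO\subset\OO$ be the subgroup of elements of determinant $1$ at every prime. It is abelian, because $\dim V=2$.

\begin{lemma}\label{lem:rank2}
Assume that $\det:W_1\to\prod_p\{\pm1\}$ is surjective. Then $t\mapsto(t,1)$ induces a bijection
$$
C:=\SOO/\bigl(SO(V)\cdot(W_1\cap\SOO)\bigr)\simeq\mathcal K(X).
$$
Let $r\in O(V)$ have determinant $-1$, and let $\tau\in W_1$ have determinant $-1$ at every prime. Then duality is $t\mapsto rt\tau$.
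\end{lemma}

\begin{proof}
Given $(a,e)$, we can make $e=1$ by multiplying on the left by $(r,-1)$ if necessary. We can then move $a$ into $\SOO$ by multiplying on the right by an element of $W$. So the map is surjective.

Suppose that $(t',1)=(\gamma,\det\gamma)(t,1)(u,1)$ with $t,t'\in\SOO$, $\gamma\in O(V)$ and $u\in W_1$. Then $\det\gamma=1$, and hence $u\in\SOO$. So the map is injective. Finally, $(r,-1)(t,-1)(\tau,1)=(rt\tau,1)$.
\end{proof}

\noindent{\it End of the proof of assertion 1.}
We may assume $s>0$. Replacing $A$ by a self-dual member of $\mathcal K(X)$, we may assume $A\simeq\hat A$. Then $(1,1)$ and $(1,-1)$ lie in the same double coset. This means that there are $r\in O(S)$ and $g\in G$ with $\det r=-1$ and $r=g$ on $\Delta$. In particular $r\in W_1$ and $r^2=1$. Let $m$ be the order of $g$.

Let $p$ be an odd prime. The $p$-part $\Delta_p$ of $\Delta$ is the sum of the eigenspaces $\Delta_p^+$ and $\Delta_p^-$ of $r$. They are killed by $\Phi_m(1)$ and $\Phi_m(-1)$ respectively. All roots of $\Phi_m$ in $\overline{\F}_p$ have the same multiplicative order, so $1$ and $-1$ cannot both be roots. Hence one of the two eigenspaces vanishes. So one of $r$ and $-r$, both of determinant $-1$, acts trivially on $\Delta_p$.

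It follows that $W_1$ contains elements with trivial component at $2$ and with arbitrary determinants at the odd primes. It also contains $r$, which has determinant $-1$ at $2$. Thus Lemma \ref{lem:rank2} applies with $\tau=r$. It identifies $\mathcal K(X)$ with a finite abelian group $C$, and duality with $t\mapsto rtr^{-1}=t^{-1}$. Therefore $s=|C[2]|$ is a power of $2$ dividing $n=|C|$. \qed

\section{\bf K3 surfaces with prescribed Kummer structures}

In this section we prove assertions 2 and 3. We first compute the group $C$ for the lattices which we shall use.

Let $R$ be the order of odd discriminant $D$ in a real quadratic field $K$, and let $x\mapsto\bar x$ be the conjugation of $K$. An invertible ideal $\mathfrak a$ of $R$, with the form
$$
(x,x)=2\Nm(x)/\Nm(\mathfrak a),
$$
is an even lattice of signature $(1,1)$ and determinant $-D$. Its dual is $\mathfrak a/\sqrt D$.

This lattice embeds primitively in $U^{\oplus2}$, hence in $U^{\oplus3}$ and in the K3 lattice. Choose a period in the orthogonal complement $T$ which is orthogonal to no nonzero vector of $T$, and is an eigenvector of no element of $O(T)\setminus\{\pm1\}$. This excludes only countably many proper linear sections of an irreducible quadric. By the surjectivity of the period maps, we obtain an abelian surface $A_{\mathfrak a}$ and a K3 surface $Y_{\mathfrak a}$, both with N\'eron--Severi lattice $\mathfrak a$ and with $G=\{\pm1\}$.

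\begin{proposition}\label{prop:Pic}
There is a bijection $\mathcal K(\Km A_{\mathfrak a})\simeq\Pic R$ under which duality is $c\mapsto c^{-1}[\mathfrak a]^{-1}$. The N\'eron--Severi lattice of the member $c$ is an invertible ideal of class $c^2[\mathfrak a]$. The set $FM(Y_{\mathfrak a})$ is the quotient of $\Pic R$ by this involution, with the same N\'eron--Severi lattices.
\end{proposition}

\begin{proof}
Here $V=K$, and $W_1$ consists of the elements of $O(\hat S)$ acting on $\Delta$ by $\pm1$. Write $\mathfrak a\otimes\hat\Z=\alpha\hat R$ with a finite id\`ele $\alpha$, and put
$$
r(x)=-\bar x,\qquad \tau(x)=-(\alpha/\bar\alpha)\,\bar x .
$$
For $y\in\hat R$ we have $\tau(\alpha y/\sqrt D)=\alpha\bar y/\sqrt D$ and $\bar y\equiv y\pmod{\sqrt D}$. So each local component of $\tau$ is a reflection acting trivially on $\Delta$. Hence Lemma \ref{lem:rank2} applies.

The groups $SO(V)$ and $\SOO$ consist of the multiplications by elements and by finite id\`eles of norm one. By Hilbert's Theorem 90, the map $\beta\mapsto\beta/\bar\beta$ identifies them with $K^\times/\Q^\times$ and $K_f^\times/\Q_f^\times$. Here the subscript $f$ denotes finite ad\`eles.

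An element $t\in\SOO$ preserves $\hat S$ and acts trivially on $\Delta$ exactly when $t\in\hat R^\times$ and $t\equiv1\pmod{\sqrt D}$. These are precisely the elements $\beta/\bar\beta$ with $\beta\in\hat R^\times$. Indeed, every such quotient satisfies the congruence. Conversely, at a prime dividing $D$ one can take the unit $\beta=1+t$, as $D$ is odd. At the other primes $R$ is \'etale, and Theorem 90 holds for units. Since $-1\in SO(V)$ and $\Q_f^\times=\Q^\times\hat\Z^\times$, we obtain
$$
C=K_f^\times/K^\times\hat R^\times=\Pic R .
$$

The element $rt\tau$ is multiplication by $\bar t\,\bar\alpha/\alpha$, which gives the formula for duality. The lattice $(\beta/\bar\beta)\mathfrak a$ has class $[\beta]^2[\mathfrak a]$. The last assertion follows by comparing \eqref{eq:K3} with Proposition \ref{prop:cosets}.
\end{proof}

It remains to find suitable orders. For a prime $p\equiv1\pmod4$, let $\epsilon_p$ be the fundamental unit of $\Q(\sqrt p)$. It has norm $-1$. Given $N\ge1$, we say that $p$ is {\it $N$-good} if for every $z$ there is a prime $\ell=2Nm+1$, split in $\Q(\sqrt p)$, such that
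\begin{enumerate}
\item[(a)] $m>1$, and $m$ has no prime factor below $z$;
\item[(b)] $\epsilon_p^2$ has order exactly $m$ modulo a prime above $\ell$.
\end{enumerate}
The following is proved in the Appendix. It is the only place where (Z) is used.

\begin{proposition}\label{prop:good}
For each $N\ge1$, all but at most $66^2=4356$ primes $p\equiv1\pmod4$ are $N$-good.
\end{proposition}

\begin{lemma}\label{lem:orders}
Let $N\ge1$ and $k\ge0$. There are infinitely many real quadratic orders $R$ of odd discriminant with
$$
\Pic R\simeq\begin{cases}\Z/N&\text{if }k=0,\\ \Z/2N\times(\Z/2)^{k-1}&\text{if }k\ge1.\end{cases}
$$
\end{lemma}

\begin{proof}
Since $8713>2\cdot4356$, statement (T) and Proposition \ref{prop:good} give a prime $p$ which is both $N$-good and $1$-good, and for which $K=\Q(\sqrt p)$ has class number one. Choose successively split primes
$$
\ell_0=2Nm_0+1,\qquad \ell_i=2m_i+1\quad(1\le i\le k)
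$$
satisfying (a) and (b), with $z$ so large at each step that $2N,m_0,\dots,m_k$ are pairwise coprime. The $\ell_i$ are then distinct, and there are infinitely many such choices.

Let $R$ be the order of conductor $f=\ell_0\cdots\ell_k$. Its discriminant $pf^2$ is odd. As $K$ has class number one, $\Pic R$ is the quotient of $(\mathcal O_K/f)^\times$ by the images of $(\Z/f)^\times$ and $\mathcal O_K^\times$ [Ne, I.12]. The map $\beta\mapsto\beta/\bar\beta$, reduced at one prime above each $\ell_i$, therefore gives
\begin{equation}\label{eq:PicR}
\Pic R\simeq\Bigl(\prod_{i=0}^k\F_{\ell_i}^\times\Bigr)\Big/\langle-\epsilon_p^2\rangle .
\end{equation}
Write $\mu_j$ for the group of $j$-th roots of unity. The product in \eqref{eq:PicR} is $\mu_{2N}\times\mu_2^k\times\prod_i\mu_{m_i}$. By (b) and coprimality, $\epsilon_p^2$ generates the last factor, which has odd order. Hence
$$
\Pic R\simeq(\mu_{2N}\times\mu_2^k)/\langle(-1,\dots,-1)\rangle ,
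$$
and this is the required group.
\end{proof}

\noindent{\it Proof of assertion 2.}
Suppose first that $s=2^k$. Apply Lemma \ref{lem:orders} with $N=n/2^k$. If $k=0$, then $N$ is odd by \eqref{eq:cond}. So in all cases $\Pic R$ has order $n$, and its $2$-torsion has order $s$. Take $\mathfrak a=R$ in Proposition \ref{prop:Pic}. Duality is then inversion, and $\Km A_{\mathfrak a}$ has the invariants $(n,s)$.

Suppose next that $s=0$, so that $n$ is even. Take $R$ with $\Pic R\simeq\Z/n$, and let $[\mathfrak a]$ be a generator. The equation $c=c^{-1}[\mathfrak a]^{-1}$ has no solution, so $\Km A_{\mathfrak a}$ has the invariants $(n,0)$.

In both cases infinitely many orders $R$, and so infinitely many determinants, are available. \qed

\medskip
\noindent{\it Proof of assertion 3.}
Take $R$ with $\Pic R\simeq\Z/(2N-1)$, and let $\mathfrak a=R$. Inversion has $N$ orbits on this group, so $|FM(Y_{\mathfrak a})|=N$ by Proposition \ref{prop:Pic}.

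Suppose that the partners given by $c$ and $c'$ have isometric N\'eron--Severi lattices. The isometry extends to an element of $O(V)$, which has the form $x\mapsto\lambda x$ or $x\mapsto\lambda\bar x$. Hence $c'^2=c^{\pm2}$. As the group has odd order, $c'=c^{\pm1}$, and the two partners coincide. \qed

\medskip
\noindent{\bf Remark.}
Individual examples can be verified without (Z). Take $K=\Q(\sqrt5)$ and a prime conductor $\ell\equiv\pm1\pmod5$. The order of $-\epsilon_5^2$ in $\F_\ell^\times$ is the index of the first Fibonacci number divisible by $\ell$. For $\ell=11,29,139,61,211$ this index is $10,14,46,15,42$. By \eqref{eq:PicR} and Proposition \ref{prop:Pic}, the determinants $-5\ell^2$ give K3 surfaces with exactly $1,2,3,4,5$ Kummer structures respectively.

\appendix
\section{}

Here we prove Proposition \ref{prop:good}. Fix $N$, put $r=66^2+1$, and let $p_1,\dots,p_r$ be distinct primes congruent to $1$ modulo $4$. We must show that one of them is $N$-good. Write $\epsilon_j=\epsilon_{p_j}$, and put
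$$
L=\Q(\sqrt{p_1},\dots,\sqrt{p_r}),\qquad F_0=L(\mu_{2N}),\qquad F=F_0(\epsilon_1^{1/N},\dots,\epsilon_r^{1/N}).
$$
The field $F$ is Galois over $\Q$, because $\bar\epsilon_j=-\epsilon_j^{-1}$ and $-1$ is an $N$-th power in $F_0$. Unless stated otherwise, implied constants may depend on $N$ and the $p_j$.

\begin{lemma}\label{lem:degree}
For square free $d$ we have $[F(\mu_{2Nd}):F]=\prod_{q\mid d}n_q$, where for a prime $q$
$$
n_q=\begin{cases}q&\text{if }q\mid2N,\\ (q-1)/2&\text{if }q\nmid 2N\text{ and }q\in\{p_1,\dots,p_r\},\\ q-1&\text{otherwise.}\end{cases}
$$
In particular $n_q\ge2$ for every $q$.
\end{lemma}

\begin{proof}
We first show that, for every prime $q$, the $\epsilon_j$ are independent modulo $q$-th powers in the maximal abelian extension $\Q^{ab}$. Suppose that $\eta=\prod\epsilon_j^{a_j}$ is a $q$-th power there. Then all its $q$-th roots lie in $\Q^{ab}$. Let $\sigma_j$ be the automorphism of $L$ which changes the sign of $\sqrt{p_j}$ only.

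If $q=2$, then $\eta$ is totally positive or totally negative, because an abelian field is totally real or totally imaginary. Now $\eta/\sigma_j\eta=(-\epsilon_j^2)^{a_j}$, so every $a_j$ is even.

If $q$ is odd, the real $q$-th root of $\eta$ generates a real Galois extension of $L$. Its conjugates over $L$ are real $q$-th roots of $\eta$, so it lies in $L$. Then $\eta/\sigma_j\eta$ is a $q$-th power in $L$. Taking the norm to $\Q(\sqrt{p_j})$, we find that $\epsilon_j^{2^ra_j}$ is the $q$-th power of a unit of that field. Hence $q\mid a_j$.

By Kummer theory, $[F\Q^{ab}:\Q^{ab}]=N^r\ge[F:F_0]$. Thus $F\cap\Q^{ab}=F_0$, and
$$
[F(\mu_{2Nd}):F]=[F_0(\mu_{2Nd}):F_0].
$$
Since $\sqrt{p_j}\in\Q(\mu_{p_j})$, the field $F_0$ is a compositum of abelian fields of prime power conductor. So the last degree can be computed one prime at a time, which gives the formula.
\end{proof}

\begin{lemma}\label{lem:sieve}
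For large $x$ there are $\gg x/(\log x)^2$ primes $\ell=2Nm+1\le x$ which split completely in $F$ and for which $m$ has no prime factor below $x^{1/67}$.
\end{lemma}

\begin{proof}
Let $E$ be a Galois number field of degree $n_E$ and discriminant $d_E$, and let $\psi_E$ be its Chebyshev function. We use the explicit formula and the bound for the number of zeros in a unit interval [LO, Theorem 7.1 and Lemma 5.4]. By (Z) and the functional equation, the nontrivial zeros of $\zeta_E$ have real parts between $1/32$ and $31/32$. Truncating at height $x$ gives
$$
\psi_E(x)=x+O\bigl(x^{31/32}\log x\,(\log|d_E|+n_E\log x)\bigr),
$$
with an absolute constant.

Proper prime powers and primes of degree greater than one contribute $O(n_Ex^{1/2}\log x)$ to $\psi_E(x)$. Ramified primes divide the different, and so contribute at most $\log|d_E|$. Let $\vartheta(x;E)$ be the sum of $\log\ell$ over the primes $\ell\le x$ which split completely in $E$. We obtain
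\begin{equation}\label{eq:split}
\vartheta(x;E)=\frac{x}{n_E}+O\bigl(x^{31/32}\log x\cdot\log(x|d_E|^{1/n_E})\bigr).
\end{equation}

Give the integer $m$ the weight $\log\ell$ if $\ell=2Nm+1\le x$ is a prime which splits completely in $F$, and the weight $0$ otherwise. The total weight of the multiples of $d$ is $\vartheta(x;F(\mu_{2Nd}))$. The root discriminant of $F(\mu_{2Nd})$ is at most $2Nd$ times that of $F$. So, by Lemma \ref{lem:degree} and \eqref{eq:split}, for square free $d\le x$ this weight is
$$
\frac{x}{[F:\Q]}\prod_{q\mid d}\frac1{n_q}+O\bigl(x^{31/32}(\log x)^2\bigr).
$$

The densities $1/n_q$ are less than $1$, and equal $1/(q-1)$ for all but finitely many $q$. So the linear sieve applies [FI, Chapters 11 and 12]. We use the level $x^{1/33}$ and sift by the primes below $z=x^{1/67}$. The sum of the error terms is $O(x^{31/32+1/33}(\log x)^2)$, and $31/32+1/33<1$. The sieving parameter is $67/33>2$, where the lower bound function of the linear sieve is positive. The remaining weight is therefore
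$$
\gg x\prod_{q<z}\Bigl(1-\frac1{n_q}\Bigr)\gg\frac{x}{\log x}.
$$
Each weight is at most $\log x$, and the lemma follows.
\end{proof}

\noindent{\it Proof of Proposition \ref{prop:good}.}
Let $\ell=2Nm+1$ be as in Lemma \ref{lem:sieve}, and fix a prime $\lambda$ of $L$ above $\ell$. Its residue field is $\F_\ell$, and each $\epsilon_j$ is an $N$-th power there. Hence the order of $\epsilon_j^2$ modulo $\lambda$ divides $m$. Call $\ell$ {\it bad} if none of these $r$ orders equals $m$. We count the bad primes as in [GM].

If $\ell$ is bad, then for each $j$ there is a prime $q\mid m$ such that the order of $\epsilon_j^2$ divides $m/q$. The number $m<x$ has at most $66$ prime factors. Since $r>66^2$, the same $q$ serves for a set $J$ of $67$ indices. The elements $\epsilon_j^2$ $(j\in J)$ then generate a subgroup of $\F_\ell^\times$ of order at most $m/q\le y:=x^{66/67}$.

Put $M=\lfloor y^{1/67}\rfloor$, so that $(M+1)^{67}>y$. By the pigeonhole principle, $\lambda$ divides
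$$
\prod_{j\in J}\epsilon_j^{2b_j}-1
$$
for some integers $b_j$, not all zero, with $|b_j|\le M$. This algebraic integer is nonzero, since the $\epsilon_j$ are multiplicatively independent. Its norm has absolute value at most $e^{O(M)}$, and so has $O(M)$ prime factors. There are $O(M^{67})$ choices of $J$ and $(b_j)$. So the number of bad primes is
$$
O(M^{68})=O\bigl(x^{66\cdot68/67^2}\bigr)=o\bigl(x/(\log x)^2\bigr).
$$

Thus for every large $x$, Lemma \ref{lem:sieve} provides a prime $\ell$ with $m>1$ which is not bad. For this $\ell$, some $p_j$ satisfies (a) and (b) with $z=x^{1/67}$. One index $j$ occurs for arbitrarily large $x$, and that $p_j$ is $N$-good. \qed

\end{document}
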